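\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cS{\mathcal{S}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cC{\mathcal{C}}
\def\cN{\mathcal{N}}
\def\one{\mathbf{1}}

\title{\large Short proofs of regularity and of the minimal payoff scenario\\ for American options with regime switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jacka and Ocejo proved that the value of a finite-horizon American-style option on a regime-switching diffusion is locally H\"older continuous, and smooth in the continuation region. From this they deduced which transition rates are worst for the holder. We give simpler proofs of these results in their full generality. Continuity follows by waiting for the process to reach a neighbouring starting point, and needs no coupling or time change. The worst rates follow from one pathwise comparison, which needs no regularity of the value, no differential equation for it and no verification theorem.
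\end{abstract}

\section{Introduction}

Fix a probability space with a filtration $(\cF_t)$ satisfying the usual conditions. It carries an $(\cF_t)$-Brownian motion $B$ and an $(\cF_t)$-Markov chain $Y$ with states $\cS=\{1,\ldots,m\}$ and $Q$-matrix $\pi$. The price process $X$ lives in an open interval $I$, for example $\mathbb{R}$ or $(0,\infty)$, and solves
\begin{equation}\label{eq:X}
dX_t=a(X_t,Y_t)\,dB_t+\mu(X_t,Y_t)\,dt,
\end{equation}
where $a>0$ and $\mu$ are locally Lipschitz in $x$. The pair $(X,Y)$ is then strong Markov. The payoff $g:I\to[0,\infty)$ satisfies $|g(x)-g(x')|\le L|x-x'|^\beta$ for some $\beta\in(0,1]$. Given $\alpha\ge0$ and $0\le t\le T$, put
\begin{equation}\label{eq:v}
J_{x,y}(\tau)=E_{x,y}\bigl(e^{-\alpha\tau}g(X_\tau)\bigr),
\qquad v(x,y,t)=\sup_{\tau\le t}J_{x,y}(\tau),
\end{equation}
where $\tau$ runs over $(\cF_t)$-stopping times. In Sections \ref{sec:cont} and \ref{sec:smooth} we impose the integrability condition of Jacka and Ocejo \cite{JO}:

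\medskip
\noindent\textbf{(A1)}\quad
$E_{x,y}\sup_{t\le T}\bigl(a(X_t,Y_t)+|\mu(X_t,Y_t)|\bigr)\le N(x,y)$, with $N$ locally bounded.
\medskip

Three theorems about $v$ are proved in \cite{JO}. It is locally $\beta/2$-H\"older continuous (Theorem 2.4 there). It solves the associated initial-boundary value problem classically (Theorem 3.1 there). The third (Theorem 4.7 there) concerns a holder who knows only that the rates form an adapted process with
\begin{equation}\label{eq:constraint}
\pi_t[i,i+z]\in A^+_{i,z},\qquad \pi_t[i,i-z]\in A^-_{i,z},
\end{equation}
for given compact sets $A^\pm_{i,z}$. Under monotonicity assumptions, the value is least when the upward rates are always minimal and the downward rates always maximal. These results are Theorems \ref{thm:cont}, \ref{thm:smooth} and \ref{thm:main} below.

In \cite{JO}, continuity in $x$ is reached through a semicontinuity lemma, a reflection coupling, a time change and the law of the minimum of Brownian motion with drift. The continuation and stopping regions are treated separately. We replace all this by one strategy: a holder at $x$ waits for $X$ to reach $x'$, and then imitates a holder who started at $x'$. Only a little time is lost, so continuity in $x$ follows from the easy continuity in $t$. Waiting for a nearby point is a classical device in perpetual problems for one-dimensional diffusions; see \cite{DK,LZ} for that theory. On a finite horizon and without switching, Lamberton \cite{L} proved continuity for bounded Borel payoffs, and De Angelis \cite{DA} combined the quick hitting of points with monotonicity in time to study the stopping boundary. The passage from continuity to smoothness is the standard one, as in \cite{JO} and \cite[Section 2.7]{KS}. We include it for completeness.

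The third theorem is obtained in \cite{JO} from the first two, together with an ordered coupling of Markov chains, the monotonicity of $v$ in $y$ and a verification theorem. We keep only the coupling, and apply it directly to the unknown adapted rates. Whatever these are, the holder can simulate the extremal model alongside the true one, imitate an exercise rule for it, and do at least as well on every path. The tools are known. Comparison by time change goes back to Hobson \cite{H}, and Assing, Jacka and Ocejo \cite{AJO} used it to compare two starting states of one Markov volatility chain. Monotone uniformization of a chain is in Keilson and Kester \cite{KK}. Pathwise comparison of jump processes with random intensities is studied by Brandt and Last \cite{BL}, and the completion of a point process to a Poisson measure appears in Br\'emaud and Massouli\'e \cite{BM}. Our contribution is to see that these tools make the regularity theory unnecessary for the third theorem.

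\section{Continuity of $v$}\label{sec:cont}

By a \emph{rule} we mean a stopping time of the coordinate filtration on the path space of $(X,Y)$. A rule can be applied to any copy of the process. The following standard fact is proved in the Appendix.

\begin{lemma}\label{lem:rule}
For any continuous $g\ge0$, the supremum in \eqref{eq:v} may be restricted to rules. This does not require {\rm(A1)}.
\end{lemma}

Fix a compact set $K\subset I$. In this section $C$ denotes a constant that depends only on $K$ and the data of the problem, and may change at each occurrence. We begin with the time estimate, whose proof is essentially that of \cite{JO}.

\begin{proposition}\label{prop:time}
For $x\in K$, $y\in\cS$, $0\le s\le t\le T$ and any stopping time $\tau\le t$,
\begin{equation}\label{eq:time}
J_{x,y}(\tau)\le J_{x,y}(\tau\wedge s)+C(t-s)^{\beta/2}.
\end{equation}
\end{proposition}

\begin{proof}
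Let $X^*=\sup_{s\le u\le t}|X_u-X_s|$. By the Burkholder--Davis--Gundy inequality, with a universal constant $c$, and by (A1),
\begin{equation}\label{eq:osc}
\begin{aligned}
E_{x,y}X^*&\le c\,E_{x,y}\Bigl(\int_s^t a^2(X_u,Y_u)\,du\Bigr)^{1/2}+E_{x,y}\int_s^t|\mu(X_u,Y_u)|\,du\\
&\le C(t-s)^{1/2}.
\end{aligned}
\end{equation}
Since $g\ge0$, we have $e^{-\alpha\tau}g(X_\tau)\le e^{-\alpha(\tau\wedge s)}g(X_{\tau\wedge s})+L(X^*)^\beta$. Take expectations and use Jensen's inequality.
\end{proof}

\begin{theorem}\label{thm:cont}
For $x,x'\in K$, $y\in\cS$ and $t,t'\in[0,T]$,
\[
|v(x,y,t)-v(x',y,t')|\le C\bigl(|x-x'|^{\beta/2}+|t-t'|^{\beta/2}\bigr).
\]
\end{theorem}

\begin{proof}
Since $v$ increases with $t$, \eqref{eq:time} lets us assume $t'=t$. Choose a compact interval $K'\subset I$ with $K$ in its interior. Start the process at $(x,y)$ and put
\begin{align*}
\theta&=t\wedge\inf\{s\ge0:\ X_s\in\{x'\}\cup\partial K'\ \text{ or }\ Y_s\ne y\},\\
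D&=\theta+|X_\theta-x'|+\one_{\{Y_\theta\ne y\}}.
\end{align*}
Note that $D\le C$.

\smallskip
\noindent\textbf{(I) We have $ED\le C|x-x'|$.}
Let $\phi$ be the scale function of regime $y$, given by
\[
\phi(x')=0,\qquad \phi'(z)=\exp\Bigl(-\int_{x'}^z\frac{2\mu(u,y)}{a^2(u,y)}\,du\Bigr).
\]
On $K'$, both $\phi'$ and $a(\cdot,y)$ lie between $1/C$ and $C$. By It\^o's formula, $M_s=\phi(X_{s\wedge\theta})$ is a bounded martingale with $\langle M\rangle_\theta\ge\theta/C$. It never changes sign, so $E|M_\theta|=|\phi(x)|\le C|x-x'|$. This controls all three terms of $D$, because
\begin{gather*}
|X_\theta-x'|\le C|M_\theta|,\qquad
E\theta\le C\,EM_\theta^2\le C\,E|M_\theta|,\\
P(Y_\theta\ne y)=-\pi[y,y]\,E\theta .
\end{gather*}
The last identity holds because $Y$ leaves $y$ at rate $-\pi[y,y]$.

\smallskip
\noindent\textbf{(II) Imitation.}
Let $\tau\le t$ be a rule and put $j=J_{x',y}(\tau)$. By \eqref{eq:time} with $s=0$,
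\begin{equation}\label{eq:j}
j\le g(x')+Ct^{\beta/2}\le C.
\end{equation}
The holder at $(x,y)$ waits until $\theta$. If $(X_\theta,Y_\theta)=(x',y)$, she applies $\tau\wedge(t-\theta)$ to the subsequent path. Otherwise she stops at once. This defines a stopping time bounded by $t$. Write its expected payoff given $\cF_\theta$ as $e^{-\alpha\theta}G$. There are three cases.
\begin{itemize}
\item If $(X_\theta,Y_\theta)=(x',y)$, the strong Markov property and \eqref{eq:time} give $G\ge j-C\theta^{\beta/2}$.
\item If not, and $\theta=t$, then $G=g(X_\theta)\ge j-C\theta^{\beta/2}-L|X_\theta-x'|^\beta$ by \eqref{eq:j}.
\item Otherwise $X_\theta\in\partial K'$ or $Y_\theta\ne y$. Then $D\ge1/C$, while $G\ge0$ and $j\le C$.
\end{itemize}
In each case $G\ge j-CD^{\beta/2}$. Since $(1-e^{-\alpha\theta})j\le CD$, also $e^{-\alpha\theta}G\ge j-CD^{\beta/2}$. Jensen's inequality and (I) now give
\[
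v(x,y,t)\ge J_{x',y}(\tau)-C|x-x'|^{\beta/2}.
\]
Take the supremum over rules $\tau$, using Lemma \ref{lem:rule}, and then exchange $x$ and $x'$.
\end{proof}

\begin{remark}
For $\beta<1$ the same strategy gives the exponent $\beta$ in $x$, which is best possible since $v(\cdot,y,0)=g$. Indeed, the three cases bound $j-e^{-\alpha\theta}G$ by $C(\theta^{\beta/2}+|M_\theta|^\beta+\one_{\{Y_\theta\ne y\}})$. Integrating Doob's inequality $P(\sup|M|\ge u)\le|M_0|/u$ gives $E\sup|M|^\beta\le|M_0|^\beta/(1-\beta)$, and the Burkholder--Davis--Gundy inequality gives $E\theta^{\beta/2}\le C\,E\sup|M|^\beta$. So the expected loss is at most $C|x-x'|^\beta$.
\end{remark}

\section{Smoothness of $v$}\label{sec:smooth}

Let $\cC=\{(x,y,t)\in I\times\cS\times(0,T]: v(x,y,t)>g(x)\}$ and
\[
\mathbb{L}^\pi w=\tfrac12a^2w_{xx}+\mu w_x-w_t+\sum_{y'\in\cS}\pi[y,y']\,w(x,y',t).
\]
We use two textbook results. The regularity that they require is supplied by Theorem \ref{thm:cont}.
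\begin{itemize}
\item[(a)] Let $R=(x_0,x_1)\times(t_0,t_1]$. Let $b_2>0$, $b_1$, $b_0\le0$ and $f$ be H\"older continuous on $\bar R$. Given continuous data on $\bar R\setminus R$, the equation $b_2H_{xx}+b_1H_x+b_0H-H_t=f$ has a solution $H\in C(\bar R)\cap C^{2,1}(R)$ with those data \cite[Theorem 6.3.6]{F}.
\item[(b)] Consider a finite-horizon stopping problem for a right-continuous, quasi-left-continuous strong Markov process. Suppose that the gain and the value are continuous, and that the supremum of the absolute gain along the path is integrable. Then it is optimal to stop as soon as the value equals the gain \cite[Corollary 2.9]{PS}.
\end{itemize}

\begin{theorem}\label{thm:smooth}
In $\cC$, the function $v$ is $C^{2,1}$ in $(x,t)$ and satisfies $(\mathbb{L}^\pi-\alpha)v=0$. Moreover, $v=g$ at $t=0$ and on the boundary of $\cC$ relative to $I\times\cS\times[0,T]$.
\end{theorem}

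\begin{proof}
The boundary conditions hold because $v\ge g$ and $\cC$ is relatively open. Fix $y$ and a rectangle $R$ as in (a) on whose closure $v(\cdot,y,\cdot)>g$. Such rectangles cover the $y$-section of $\cC$. By Theorem \ref{thm:cont} and (a), there is a solution of
\[
\tfrac12a^2H_{xx}+\mu H_x+(\pi[y,y]-\alpha)H-H_t=-\sum_{y'\ne y}\pi[y,y']\,v(\cdot,y',\cdot)
\]
in $R$, with coefficients taken in regime $y$, that equals $v(\cdot,y,\cdot)$ on $\bar R\setminus R$. Let $h$ equal $H$ on $R$ in regime $y$, and equal $v$ elsewhere. Then $(\mathbb{L}^\pi-\alpha)h(\cdot,y,\cdot)=0$ in $R$.

For $(x,t)\in R$, let $\theta$ be the first time $s$ at which $(X_s,t-s)\notin R$ or $Y_s\ne y$. At that time $h=v$. Dynkin's formula, applied in smaller rectangles increasing to $R$, and bounded convergence give
\[
H(x,t)=E_{x,y}\bigl(e^{-\alpha\theta}v(X_\theta,Y_\theta,t-\theta)\bigr).
\]
By \eqref{eq:osc}, $\sup_{s\le T}g(X_s)$ is integrable. So by (b) the first exit from $\cC$ is optimal from every starting point. This exit does not precede $\theta$, so the strong Markov property identifies the right-hand side with $v(x,y,t)$. Thus $v=h$.
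\end{proof}

\section{The minimal payoff scenario}\label{sec:ext}

We now take coefficients of product form,
\begin{equation}\label{eq:prod}
dX_t=a(X_t)\sigma(Y_t)\,dB_t+r(X_t)\mu(Y_t)\,dt,
\end{equation}
where $\sigma>0$, and $a>0$ and $r\ge0$ are locally Lipschitz. Here $g$ need only be continuous and nonnegative, and no integrability is assumed. Of the earlier results we use only Lemma \ref{lem:rule}.

Let $A^\pm_{i,z}\subset[0,\infty)$ be nonempty and compact. An admissible scenario $\pi\in\mathcal{A}$ is a measurable adapted process of $Q$-matrices satisfying \eqref{eq:constraint}, together with a solution $(X,Y)$ of \eqref{eq:prod} in $I\times\cS$ in which $Y$ jumps to $j\ne Y_{t-}$ with $(\cF_t)$-intensity $\pi_t[Y_{t-},j]$. After a change on a $dt\otimes dP$-null set, we may take $\pi$ predictable. We write $v(x,y,t;\pi)$ for the value \eqref{eq:v}. The candidate minimizer is the scenario with the constant rates
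\[
\pi^l[i,i+z]=\min A^+_{i,z},\qquad \pi^l[i,i-z]=\max A^-_{i,z}.
\]

\begin{definition}[\cite{JO}]
A $Q$-matrix $q$ is \emph{well-ordered} if, whenever $i<j$,
\begin{equation}\label{eq:order}
\begin{aligned}
\sum_{w\ge z}q[i,w]&\le\sum_{w\ge z}q[j,w]&&\text{for } z>j,\\
\sum_{w\le z}q[i,w]&\ge\sum_{w\le z}q[j,w]&&\text{for } z<i.
\end{aligned}
\end{equation}
We also write $q^\sigma[i,j]=q[i,j]/\sigma^2(i)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\sigma$ be increasing and $(\pi^l)^\sigma$ be well-ordered. Assume one of the following:
\begin{enumerate}
\item $\mu=0$;
\item $\mu/\sigma^2$ and $g$ are both decreasing;
\item $\mu/\sigma^2$ and $g$ are both increasing.
\end{enumerate}
Then $v(x,y,t;\pi^l)=\inf_{\pi\in\mathcal{A}}v(x,y,t;\pi)$ for all $(x,y,t)$.
\end{theorem}

The proof uses a Markov chain that runs below a given jump process.

\begin{lemma}\label{lem:shadow}
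Let $q$ be well-ordered. On a filtered probability space $(\Omega,(\cG_s),P)$, let $W$ be a Brownian motion. Let $Z$ be a jump process on $\cS$, started at $y$, whose rates $q_s$ are bounded, predictable and satisfy
\begin{equation}\label{eq:dom}
q_s[i,j]\ge q[i,j]\quad(j>i),\qquad q_s[i,j]\le q[i,j]\quad(j<i).
\end{equation}
Then a product probability space $\Omega\times\Omega'$ carries a filtration $(\cH_s)\supset(\cG_s)$ in which $W$ is still a Brownian motion, and an adapted Markov chain $Z'\le Z$ that starts at $y$, has $Q$-matrix $q$ and is independent of $W$. If $q_s\equiv q$, then $Z'=Z$.
\end{lemma}

\begin{proof}
Choose $\lambda$ so large that $p=\mathrm{Id}+q/\lambda$ and $p_s=\mathrm{Id}+q_s/\lambda$ are stochastic matrices with diagonal entries at least $1/2$. For $i\le j$ and every $z$,
\[
\sum_{w\ge z}p[i,w]\le\sum_{w\ge z}p[j,w]\le\sum_{w\ge z}p_s[j,w].
\]
For $z>j$, and by complements for $z\le i$, the first inequality is \eqref{eq:order}. For $i<z\le j$ its two sides are separated by $1/2$. The second inequality follows from \eqref{eq:dom}, directly if $z>j$ and by complements if $z\le j$. Hence the quantile functions $F(i,\cdot)$ and $F_s(i,\cdot)$ of the rows of $p$ and $p_s$ satisfy
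\begin{equation}\label{eq:quant}
F(i,u)\le F_s(j,u),\qquad i\le j,\quad 0<u<1.
\end{equation}

We now drive $Z$ by a Poisson measure. The intervals $U_s(j)=\{u:F_s(Z_{s-},u)=j\}$ partition $(0,1)$ and have lengths $p_s[Z_{s-},j]$. Let $\Omega'$ carry a Poisson measure $\Pi$ on $(0,\infty)\times(0,1)$ with intensity $\lambda\,ds\,du$, and uniform variables $V_1,V_2,\ldots$, all independent. Let $\cN$ consist of the following points:
\begin{itemize}
\item the points $(s,u)$ of $\Pi$ with $u\in U_s(Z_{s-})$;
\item at the $n$th jump time $s$ of $Z$, the point $(s,u)$ with $u$ at relative position $V_n$ in $U_s(Z_s)$.
\end{itemize}
Then $Z$ moves only at points $(s,u)$ of $\cN$, and $Z_s=F_s(Z_{s-},u)$ at each of them.

Enlarge $(\cG_s)$ by revealing the points of $\Pi$ as they occur and $V_n$ at the $n$th jump of $Z$, and let $(\cH_s)$ be the usual augmentation. The added variables are independent of $\cG_\infty$, so $W$ remains a Brownian motion and $Z$ keeps its rates. Points of the first kind have compensator $\lambda\one_{U_s(Z_{s-})}(u)\,ds\,du$. Jumps to $j\ne Z_{s-}$ occur at rate $\lambda|U_s(j)|$ and receive a fresh uniform mark in $U_s(j)$, so they contribute $\lambda\one_{U_s(j)}(u)\,ds\,du$. The compensator of $\cN$ is therefore $\lambda\,ds\,du$. A point process with this compensator is Poisson, and is independent of a Brownian motion in the same filtration \cite[Theorem II.6.3]{IW}.

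Start $Z'$ at $y$, set $Z'_s=F(Z'_{s-},u)$ at each point $(s,u)$ of $\cN$, and keep $Z'$ constant in between. This is a Markov chain with $Q$-matrix $\lambda(p-\mathrm{Id})=q$, independent of $W$. Induction over the points of $\cN$ gives $Z'\le Z$ by \eqref{eq:quant}, with equality if $F_s\equiv F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\pi\in\mathcal{A}$ and $(x,y,t)$, and put $\kappa=\mu/\sigma^2$. We must show that $v(x,y,t;\pi^l)\le v(x,y,t;\pi)$.

\smallskip
\noindent\textbf{(I) A copy of the extremal model.}
Let $\Gamma$ be the inverse of $\int_0^\cdot\sigma^2(Y_u)\,du$, and set $\xi_s=X_{\Gamma_s}$, $Z_s=Y_{\Gamma_s}$ and $\cG_s=\cF_{\Gamma_s}$. Then $W_s=\int_0^{\Gamma_s}\sigma(Y_u)\,dB_u$ is a $(\cG_s)$-Brownian motion, and
\begin{equation}\label{eq:xi}
d\xi_s=a(\xi_s)\,dW_s+r(\xi_s)\kappa(Z_s)\,ds,\quad \xi_0=x,\qquad
\Gamma_s=\int_0^s\frac{du}{\sigma^2(Z_u)}.
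\end{equation}
The rates of $Z$ are $q_s=(\pi_{\Gamma_s})^\sigma$, and they satisfy \eqref{eq:dom} with $q=(\pi^l)^\sigma$. Take $Z'$ from Lemma \ref{lem:shadow}, and define $\xi'$ and $\Gamma'$ by \eqref{eq:xi} with $Z'$ in place of $Z$.

By strong existence and uniqueness up to explosion, $(\xi',Z',\Gamma')$ is a fixed function of $(W,Z')$, so its law does not depend on $\pi$. When $\pi=\pi^l$ it equals $(\xi,Z,\Gamma)$. Hence $\xi'$ stays in $I$ for all time, and $(X',Y')=(\xi',Z')\circ(\Gamma')^{-1}$ has the law of the model with rates $\pi^l$.

\smallskip
\noindent\textbf{(II) Comparison.}
We claim that almost surely
\begin{equation}\label{eq:comp}
\Gamma_s\le\Gamma'_s\quad\text{and}\quad g(\xi_s)\ge g(\xi'_s)\qquad\text{for all } s.
\end{equation}
The first inequality holds because $Z\ge Z'$ and $\sigma$ is increasing. For the second, let $b_s$ and $c_s$ be the difference quotients of $a$ and $r$ between $\xi_s$ and $\xi'_s$, with $0/0=0$. They are locally bounded. Put $d\Lambda=b\,dW+c\,\kappa(Z)\,ds$ and $\mathcal{E}=\exp(\Lambda-\frac12\langle\Lambda\rangle)$. Then
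\[
d(\xi-\xi')=(\xi-\xi')\,d\Lambda+r(\xi')\bigl(\kappa(Z)-\kappa(Z')\bigr)\,ds,
\]
and variation of constants gives
\[
\xi_s-\xi'_s=\mathcal{E}_s\int_0^s\mathcal{E}_u^{-1}\,r(\xi'_u)\bigl(\kappa(Z_u)-\kappa(Z'_u)\bigr)\,du.
\]
So $\xi=\xi'$ in case 1, $\xi\le\xi'$ in case 2 and $\xi\ge\xi'$ in case 3. This proves \eqref{eq:comp}.

\smallskip
\noindent\textbf{(III) Imitation.}
Apply a rule $\tau\le t$ to $(X',Y')$, and define the $(\cH_s)$-stopping time $\rho$ by $\Gamma'_\rho=\tau$. By \eqref{eq:comp}, $\Gamma_\rho\le\tau\le t$ and
\begin{equation}\label{eq:final}
e^{-\alpha\tau}g(X'_\tau)=e^{-\alpha\Gamma'_\rho}g(\xi'_\rho)\le e^{-\alpha\Gamma_\rho}g(X_{\Gamma_\rho}).
\end{equation}
It remains to remove the added randomness. By Fubini's theorem, for almost every $\omega'\in\Omega'$ we have $\{\rho(\cdot,\omega')<s\}\in\cG_s$ for all rational $s$. Thus, for almost every $\omega'$, $\rho(\cdot,\omega')$ is a $(\cG_s)$-stopping time and $\Gamma_{\rho(\cdot,\omega')}$ is an $(\cF_s)$-stopping time bounded by $t$. The right-hand side of \eqref{eq:final} therefore has expectation at most $v(x,y,t;\pi)$. By Lemma \ref{lem:rule}, the supremum over rules of the expectation of the left-hand side is $v(x,y,t;\pi^l)$.
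\end{proof}

The relabelling $i\mapsto m+1-i$ exchanges the two lines of \eqref{eq:order}, so we also recover the corollary in \cite{JO}.

\begin{corollary}
Let $\sigma$ be decreasing, and let $\hat\pi$ have the constant upward rates $\max A^+_{i,z}$ and downward rates $\min A^-_{i,z}$. Assume that $\hat\pi^\sigma$ is well-ordered. If $\mu=0$, or if $\mu/\sigma^2$ and $g$ are monotone in opposite directions, then $\hat\pi$ minimizes $v(x,y,t;\cdot)$ over $\mathcal{A}$.
\end{corollary}

\appendix

\section{Proof of Lemma \ref{lem:rule}}

Let $t>0$ and $h=t/n$. Round a stopping time $\tau\le t$ up to a multiple $\tau_n$ of $h$. By continuity and Fatou's lemma, $J_{x,y}(\tau)\le\liminf_nJ_{x,y}(\tau_n)$. It is therefore enough to find a rule that is optimal among stopping times with values in $\{0,h,\ldots,nh\}$. Let $P_h$ be the transition kernel of $(X,Y)$, and define Borel functions with values in $[0,\infty]$ by
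\[
w_n=g,\qquad w_k=\max\{g,\ e^{-\alpha h}P_hw_{k+1}\},\quad k<n.
\]
By backward induction and the Markov property in $(\cF_s)$, every such stopping time earns at most $w_0(x,y)$, and the first time $kh$ at which $w_k(X_{kh},Y_{kh})=g(X_{kh})$ earns exactly $w_0(x,y)$. That time is a rule. \qed

\end{document}
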